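# Oscillatory echo in a thin film of metamaterial: the full echo train and the limits of its efficiency

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The echo response is derived for a film of anharmonic nanoparticles and split-ring resonators at the interface of two dielectrics. The reaction of the radiated field is retained in full, and the pulses may have any shape, including less than one cycle. For a long delay $T$, with the nonlinear phase and the damping per delay held fixed, the fields are proved to converge at the rate $1/T$ to an echo train given by an explicit recursion. In this limit the primary two-pulse echo carries at most the fraction $0.3386\,b\,e^{-\gamma T}$ of the incident energy, where $b=\max(n_1,n_2)/(n_1+n_2)$, $n_{1,2}$ are the indices of the dielectrics, and $\gamma$ is the damping constant. The echoes following any number of pulses carry at most $b\,e^{-\gamma T}$. Both limits are sharp. The intensity of the primary echo does not change when the real parts of the permittivity and permeability both change sign.

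## 1. INTRODUCTION

Media with simultaneously negative permittivity and permeability were analysed by Veselago¹ decades before they could be made. They are now assembled from small resonators, or meta-atoms, usually in thin layers. These resonators are anharmonic and never quite identical, so a layer of them can produce echoes.

Elyutin, Ozhenko and Maimistov² found such an echo train numerically in a film of Duffing oscillators and split-ring resonators (SRRs). Their preliminary calculations indicated a stronger echo in the band of negative refractive index (NRI), and they proposed the effect as a diagnostic tool. They obtained no expression for the echo.

For *independent* anharmonic oscillators, the Bessel-function description of the echo goes back to work on cyclotron echoes³⁻⁵. Oscillator echoes were recently revisited for glasses⁶, and collective effects in cyclotron echoes were examined in⁷. In a dense film each echo acts back on the ensemble and changes all later echoes. For two-level systems such trains have been studied numerically, experimentally and in simplified models⁸⁻¹¹. The area theorem¹²˒¹³ gives equations for their areas, but not their waveforms. For coupled phase oscillators, Ott et al.¹⁴ included the collective field to second order in the stimuli. To my knowledge, none of these works gives the self-consistent waveforms to all orders in the amplitude with a controlled error.

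The present work does this for the metamaterial film, and then finds the exact limits of the echo efficiency and the role of the NRI band. The proof combines classical averaging¹⁵ with a Volterra resolvent, as used in the theory of Landau damping¹⁶. The optimal regimes borrow two known ideas: impedance matching from quantum memories¹⁷, and multi-harmonic modulation from electron bunching¹⁸.

## 2. THIN FILM OF METAMATERIAL WITH RADIATION REACTION

### 2.1. Jump conditions and the film material

We take normal incidence and the dimensionless variables of², with time denoted by $t$ and $n=n_2/n_1$. The fields on the two faces of the film are

$$e_-=e_{in}+e_{ref},\quad h_-=e_{in}-e_{ref},\qquad e_+=e_{tr},\quad h_+=ne_{tr}.$$

The meta-atoms are driven by $e=(e_-+e_+)/2$ and $h=(h_-+h_+)/2$. The model is

$$h_--h_+=G(\varepsilon_b\dot e+j),\qquad j=\int\rho(\omega)\,\dot p(t,\omega)\,d\omega, \tag{1.1}$$

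$$e_--e_+=\zeta\,(\dot h+\langle\dot M\rangle), \tag{1.2}$$

$$\ddot p+\gamma\dot p+\omega^2p+\kappa p^3=e, \tag{2.1}$$

$$\ddot M+\gamma_m\dot M+\omega_m^2M=-\beta\ddot h. \tag{2.2}$$

Here $G=g(1+n)>0$, where $g$ is the thickness parameter of², and $\zeta=Gn_1^2$. We assume $\kappa,\gamma,\varepsilon_b\ge0$, $\gamma_m>0$ and $0\le\beta<1$. The background permittivity $\varepsilon_b$ is zero in².

The brackets average over SRR frequencies lying in a compact subset of $(0,\infty)$. The line shape $\rho\in C^4(\mathbb R)$ is a probability density that vanishes outside $I=[\omega_1,\omega_2]$, $\omega_1>0$. Thus $\check\rho(t)=\int\rho e^{i\omega t}d\omega=O(|t|^{-4})$.

Two details differ from system (13) of². The rings are driven by $h$, as equations (11.2) and (12.2) of that paper prescribe, whereas its equation (13.4) contains $e$. Also, (1.2) contains the whole magnetic induction of the film. This makes the film passive.

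### 2.2. Basic equations of the model

After a Laplace transformation, (1.2) and (2.2) become $e_--e_+=Zh$, where

$$Z=\zeta s\mu,\qquad s\mu=s-\beta\Big\langle\frac{s^3}{s^2+\gamma_ms+\omega_m^2}\Big\rangle=(1-\beta)s+\beta\Big\langle\Big(\frac1s+\frac1{\gamma_m+\omega_m^2/s}\Big)^{-1}\Big\rangle .$$

The last form shows that $\operatorname{Re}Z\ge0$ for $\operatorname{Re}s\ge0$. Put

$$\Delta=4+(1+n)Z,\quad v_1=\frac{2(2+nZ)}\Delta,\quad v_2=\frac{2(2+Z)}\Delta,\quad w=\frac{2Z}\Delta,\quad Y_0=v_1+nv_2. \tag{3}$$

Solving the jump conditions with $e_-+h_-=2e_{in}$ and $h_+=ne_+$ gives

$$(Y_0+G\varepsilon_bs)\,e=2v_1e_{in}-Gj, \tag{4.1}$$

$$e_{ref}=v_1e+(w-1)e_{in},\qquad e_{tr}=v_2e-we_{in}. \tag{4.2}$$

Apply the identity $\operatorname{Re}(\bar e_-h_--\bar e_+h_+)=\operatorname{Re}\bar e(h_--h_+)+|h|^2\operatorname{Re}Z$ at $e_{in}=0$. Together with $v_1+v_2=2$ it yields

$$\operatorname{Re}Y_0\ge|v_1|^2+n|v_2|^2\ge\frac{4n}{1+n}\qquad(\operatorname{Re}s\ge0). \tag{5}$$

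Undamped linear nanoparticles have the admittance $Y(s)=\int\rho\,s(s^2+\omega^2)^{-1}d\omega$, the Laplace transform of $\operatorname{Re}\check\rho$. Its real part is nonnegative for $\operatorname{Re}s\ge0$. Define

$$S=\frac1{Y_0+G\varepsilon_bs+GY},\qquad \sigma(\omega)=G\operatorname{Re}Y(i\omega)=\frac\pi2G\rho(\omega)\quad(\omega>0). \tag{6}$$

Let $\mathcal K$ be the algebra of Laplace transforms of causal kernels $c\delta(t)+k(t)$ with $\int_0^\infty(1+t)^2|k|dt<\infty$. The weighted Paley–Wiener theorem¹⁹ states that an element with $c\ne0$ and no zeros in $\operatorname{Re}s\ge0$ is invertible in $\mathcal K$.

Clearly $\mu,Y\in\mathcal K$. The theorem applies to $\Delta/(s+1)$, so $v_1,v_2,w,Y_0\in\mathcal K$. By (5) it also applies to $1/S$ and to $Y_0+G\varepsilon_bs$, after division by $s+1$ if $\varepsilon_b>0$. Hence $S$ and $(Y_0+G\varepsilon_bs)^{-1}$ belong to $\mathcal K$. An asterisk will denote convolution with the corresponding kernel.

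Introduce the amplitude $A$ by $\dot p+i\omega p=e^{i\omega t}A(t,\omega)$, and write

$$\gamma=\gamma_0/T,\qquad\kappa=\kappa_0/T,\qquad\lambda(\omega)=3\kappa_0/(8\omega^3).$$

Equation (2.1) is equivalent to

$$A=\int_{-\infty}^te(t')e^{-i\omega t'}dt'+R,\qquad \dot R=\frac1T\Big[f_0(A)+\sum_{m=2,-2,-4}e^{im\omega t}f_m(A)\Big], \tag{7}$$

$$f_0=-\tfrac{\gamma_0}2A+i\lambda|A|^2A,\quad f_2=-\tfrac{i\lambda}3A^3,\quad f_{-2}=\bar f_0,\quad f_{-4}=\bar f_2 .$$

The current is $j=Y*e+j[R]$, where $j[R](t)=\operatorname{Re}\int\rho e^{i\omega t}R(t,\omega)d\omega$. Therefore

$$e=S*\big(2v_1*e_{in}-G\,j[R]\big). \tag{8}$$

No approximation has been made in (7) and (8).

### 2.3. The incident pulses

The film is initially at rest and is excited by

$$e_{in}(t)=\sum_{k=0}^Ku_k(t-kT).$$

The $u_k$ are arbitrary real continuous functions vanishing for $|t|\ge t_0$, and $u_k=0$ for $k>K$. Some of them may be zero, so unequal commensurate delays are included.

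We let $T\to\infty$ with $u_k$, $\gamma_0$ and $\kappa_0$ fixed. Fixing $\kappa_0$ is equivalent to fixing $\kappa$ and scaling the pulses by $T^{-1/2}$. Neither the nonlinear phase gained during one delay nor the coupling $G$ is assumed small.

Spectra are defined by $\hat u(\omega)=\int ue^{-i\omega t}dt$, and transfer functions multiplying them are taken at $s=i\omega$. Spectral energies are densities with respect to $d\omega/\pi$ on $\omega>0$.

## 3. THE ECHO TRAIN

### 3.1. Recursion for the echoes

For each $\omega\in I$ consider a $2\pi$-periodic function of an auxiliary phase $\theta$,

$$a(\tau,\omega,\theta)=\sum_{l\in\mathbb Z}a_l(\tau,\omega)e^{-il\theta},$$

which vanishes for $\tau<0$. Here $\tau$ stands for $t/T$ and $\theta$ for $\omega T$, so harmonic $l$ rephases at $t=lT$. At $\tau=k=0,1,\dots$ set

$$B_k=\frac1{2\pi}\int_{-\pi}^{\pi}a(k-)\,e^{ik\theta}d\theta,\qquad \hat e_k=2S\,(v_1\hat u_k-\sigma B_k), \tag{9.1}$$

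$$a(k+)=a(k-)+\hat e_ke^{-ik\theta}. \tag{9.2}$$

Between integers let $\partial_\tau a=f_0(a)$, which gives

$$a\big((k+1)-\big)=\sqrt q\;a(k+)\exp\big(i\Lambda|a(k+)|^2\big),\qquad q=e^{-\gamma_0},\quad\Lambda=\lambda\frac{1-q}{\gamma_0}. \tag{9.3}$$

For $\gamma_0=0$ one takes $\Lambda=\lambda$. Outside $I$ the term $\sigma B_k$ is zero, so (9.1) defines the spectrum of a real pulse $e_k(t)$ for all $\omega>0$.

For a function of time put $|f|_t=\int_{-\infty}^t|f|dt'+\sup_{t'\le t}|f(t')|$. The main result is the following.

*For every integer $N\ge0$ there is a constant $C$ such that, for all sufficiently large $T$, the solution of (1), (2) satisfies*

$$\Big|\,e-\sum_{k=0}^Ne_k(\cdot-kT)\Big|_{t_*}\le\frac CT,\qquad t_*=(N+\tfrac12)T. \tag{10}$$

*The reflected and transmitted fields follow from (4.2) with the same accuracy.*

The proof occupies the next three subsections. Constants $C$ may depend on the film, the pulses, $\gamma_0$, $\kappa_0$ and $N$, but not on $T$.

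### 3.2. Estimates of the radiated current

We need a norm that controls both the cubic term and the emitted field, and that ignores the rapid modulation $e^{-il\omega T}$. Let $W$ consist of the functions on $I$ of the form $B(\omega)=\int e^{-i\omega t'}d\nu(t')$, where $\nu$ is a finite complex measure. Put $\|B\|=\inf\int d|\nu|$, the infimum being over all representations. Inserting the weight $(1+|t'|)^2$ defines $W_2$ and $\|B\|_2$.

Both spaces are Banach algebras that are closed under conjugation and contain all smooth functions. Moreover,

$$\sup|B|\le\|B\|\le\|B\|_2,\qquad\|e^{i\omega t}B\|=\|B\|.$$

Since $\omega\in W$, the function $e^{i\omega t}$ is differentiable in $t$ with values in $W$.

A time-independent $B$ produces the current $j_B(t)=\operatorname{Re}\int\rho e^{i\omega t}B\,d\omega=\operatorname{Re}(\check\rho*\nu)(t)$. Hence

$$|j_B|_\infty\le C\|B\|,\qquad\big|(1+|t|)^2j_B\big|_\infty\le C\|B\|_2, \tag{11}$$

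where $|\cdot|_\infty$ is $|\cdot|_t$ at $t=\infty$. If $B(t)=\int_{-t_0}^t\dot B\,dt'$ and $B$ vanishes before $-t_0$, then Fubini's theorem and the first estimate give

$$\Big|\operatorname{Re}\int\rho\,e^{il\omega\,\cdot}B(\cdot)\,d\omega\Big|_t\le C\int_{-t_0}^t\|\dot B\|dt'\qquad(l=\pm1,\pm2,\dots). \tag{12}$$

Since $\hat j_B=\pi\rho B$ for $\omega>0$, equation (9.1) means

$$e_k=S*(2v_1*u_k-Gj_{B_k}). \tag{13}$$

If $B_k\in W_2$, then $e_k$ is bounded and $\int(1+|t|)^2|e_k|dt<\infty$, so $\hat e_k\in W_2$. The series with $\sum_l\|a_l\|_2<\infty$ form a Banach algebra, which the exponential flow leading to (9.3) preserves. By induction, $a(\tau)$ and $f_0(a(\tau))$ are bounded in this algebra for $\tau\le N+1$.

### 3.3. The approximate solution

Define

$$a^T(t)=a(t/T,\omega,\omega T),\qquad e^0=\sum_{k=0}^Ne_k(\cdot-kT),\qquad j^0=\sum_{k=0}^Nj_{B_k}(\cdot-kT),$$

$$R^0=\frac1T\int_{-\infty}^tf_0(a^T)dt',\qquad A^0=\int_{-\infty}^te^0e^{-i\omega t'}dt'+R^0 .$$

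The norms $\|a^T\|$ and $\|A^0\|$ are bounded uniformly in $T$ for $t\le t_*$. Let $D(\tau)=\int_{-\infty}^\tau f_0(a)d\tau'=\sum_lD_l(\tau)e^{-il\theta}$. By (9.2),

$$a(\tau)=D(\tau)+\sum_{0\le k\le\tau}\hat e_ke^{-ik\theta},\qquad B_k=D_k(k).$$

Thus $A^0$ and $a^T$ differ only through the tails of the pulses:

$$\|A^0-a^T\|\le d(t)=\sum_{k=0}^N\int_{|t'|\ge|t-kT|}|e_k|dt',\qquad\int d(t)\,dt=2\sum_{k=0}^N\int|t\,e_k|dt\le C. \tag{14}$$

Next compare $j[R^0](t)=\sum_lj_{D_l(t/T)}(t-lT)$ with $j^0$. For $0\le l\le N$ the corresponding terms differ by

$$\int_l^{t/T}j_{D_l'(\tau)}(t-lT)\,d\tau .$$

Within this integral $|t-lT|\ge T|\tau-l|$. By (11), its norm $|\cdot|_{t_*}$ is at most

$$C\int_0^{N+1}\frac{\|D_l'(\tau)\|_2}{(1+T|\tau-l|)^2}\,d\tau\le\frac CT.$$

The terms with other $l$ vanish for $t<0$ and have $|t-lT|\ge T/2$ for $0\le t\le t_*$. Together they contribute at most $CT^{-2}\int_0^{N+1}\sum_l\|D_l'\|_2d\tau$. Consequently

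$$\big|j[R^0]-j^0\big|_{t_*}\le C/T. \tag{15}$$

### 3.4. Comparison with the exact solution

Equations (7) and (8) form a Volterra equation in $W$ with a locally Lipschitz nonlinearity. Picard iteration gives a unique solution, which continues as long as $\|A\|$ stays bounded. The same iteration gives uniqueness among amplitudes that are merely bounded in $\omega$.

Consider the times $t\le t_*$ up to which

$$|e-e^0|_t+\|A-A^0\|\le1. \tag{16}$$

For these times $\|A\|\le C$, and (7) gives $\int_{-t_0}^t\|\dot A\|dt'\le|e|_t+C(t_*+t_0)/T\le C$.

For the nonresonant terms put $Q_m=f_m(A)/(im\omega T)$. Then $Q_m(-t_0)=0$ and $\int_{-t_0}^t\|\dot Q_m\|dt'\le C/T$. Integration by parts gives

$$\frac1T\int_{-t_0}^te^{im\omega t'}f_m(A)dt'=e^{im\omega t}Q_m(t)-\int_{-t_0}^te^{im\omega t'}\dot Q_m\,dt'.$$

Both terms on the right have norm at most $C/T$. Their contributions to $|j[R]|_t$ are also at most $C/T$. This follows from (12), with $l=m+1\ne0$ for the first term and $l=1$ for the second.

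For the resonant term define

$$X(t)=\frac1T\int_{-t_0}^t\|f_0(A)-f_0(a^T)\|dt'.$$

Using (12) again, we find $\|R-R^0\|+|j[R]-j[R^0]|_t\le C(X+1/T)$.

For $T>2t_0$ and $t\le t_*$, equations (8) and (13) give $e-e^0=-G\,S*(j[R]-j^0)$. The kernel of $S$ is causal and has finite total variation. With (15) we obtain

$$|e-e^0|_t+\|A-A^0\|\le C\big(X(t)+1/T\big). \tag{17}$$

Since $f_0$ is Lipschitz on bounded subsets of $W$, (14) and (17) imply

$$\dot X\le\frac CT\Big(X+\frac1T+d(t)\Big),\qquad X(-t_0)=0.$$

The time interval has length $O(T)$ and $\int d\,dt\le C$, so Gronwall's inequality gives $X\le C/T$.

For $t\le-t_0$, where $R=R^0=0$, estimate (17) holds with $X=0$ by (15) alone. Thus for large $T$ condition (16) holds initially, and its left side stays below $1/2$ for as long as it holds. By continuity it holds up to $t_*$, and (17) proves (10).

Only (7), (8) and the inclusions $S,v_1\in\mathcal K$ were used to estimate $e$. System (13) of², exactly as printed, has this form with $v_1=1$, $\varepsilon_b=0$ and $Y_0=1+n+(1-n)\zeta s(\mu-1)/2$. Hence (9) and (10) describe its field $e$ too, whenever its function $1/S$ has no zeros in $\operatorname{Re}s\ge0$. The rest of the paper concerns the passive model (1), (2).

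### 3.5. Energy balance and late times

Introduce

$$x_k=2Sv_1\hat u_k,\qquad r=1-2\sigma S,\qquad\alpha_1=4\sigma|Sv_1|^2,\qquad\alpha_2=4n\sigma|Sv_2|^2.$$

Step (9.2) replaces the single coefficient $B_k$ by $rB_k+x_k$. The stored spectral energy is $U=\sigma\sum_l|a_l|^2$, and step (9.3) multiplies it by $q$. Since $\sigma|x_k|^2=\alpha_1|\hat u_k|^2$, the quantity $\alpha_1$ is the absorptance of the nanoparticles.

By (4.2), an echo ($u_k=0$) carries the spectral energy $\alpha_1\sigma|B_k|^2$ backward and $\alpha_2\sigma|B_k|^2$ forward. From (5) and (6),

$$\alpha_1+\alpha_2\le4\sigma|S|^2\operatorname{Re}Y_0=1-|r|^2. \tag{18}$$

The radiation emitted after the interval covered by (10) is also controlled. For $N\ge K$,

$$\limsup_{T\to\infty}\int_{t_*}^\infty(e_{ref}^2+ne_{tr}^2)\,dt\le\frac1\pi\int U(N+\tfrac12)\,d\omega. \tag{19}$$

To prove this, consider the exact energy $E=G\int\rho\,(|A|^2/2+\kappa p^4/4)\,d\omega$. It obeys $\dot E\le Gej$ and $j^2\le2E/G$. By (14), (17) and the Riemann–Lebesgue lemma, $E(t_*)$ tends to the right side of (19).

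Split the fields (4) into a first part, generated by $e_{in}$ and the current before $t_*$, and a second part, generated by the later current. The earlier current differs by $O(1/T)$ in $L^1$ from a sum of fixed pulses with finite second moments, centred at $kT\le t_*-T/2$. So the first part is uniformly bounded and has $L^1(t_*,\infty)$ norm $O(1/T)$. Its energy after $t_*$ therefore tends to zero.

For the second part, cut the current off at time $t$ and apply Parseval's identity and (5). By causality, the energy this part radiates up to $t$ is at most

$$-G\int_{t_*}^te^{(2)}j\,dt'\le E(t_*)-E(t)+\frac CT\sup_{[t_*,t]}\sqrt E .$$

The left side is nonnegative, so $E$ stays bounded and the solution exists for all times. Estimate (19) follows.

If $\gamma_0>0$, then $U$ decreases geometrically after the last pulse. The outgoing fields then approach the entire infinite train in $L^2(\mathbb R)$.

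## 4. PROPERTIES OF THE ECHOES

### 4.1. The first two echoes

For two pulses, $a(1+)=y+x_1e^{-i\theta}$ with $y=\sqrt q\,x_0e^{i\Lambda|x_0|^2}$. Inserting $e^{iz\cos\psi}=\sum_mi^mJ_m(z)e^{im\psi}$ into (9.3) gives

$$B_2=\sqrt q\,e^{i\Phi}\big(i|x_1|J_1(z)-|y|J_2(z)\big),\qquad z=2\Lambda|yx_1|=8\sqrt q\,\Lambda|Sv_1|^2|\hat u_0\hat u_1|,$$

where $\Phi=\Lambda(|y|^2+|x_1|^2)+2\arg x_1-\arg y$. The spectral energy of the primary echo, summed over both directions, is

$$\mathcal E_2=q\,\alpha_1(\alpha_1+\alpha_2)\Big(|\hat u_1|^2J_1^2(z)+q|\hat u_0|^2J_2^2(z)\Big). \tag{20}$$

Thus the classical Bessel law³⁻⁵ survives for the primary echo, with the pulses and the emission filtered by the film.

Such filtering does not suffice for later echoes. Let both pulses be of small order $\delta$, and put $\xi=i\Lambda\bar yx_1$. The leading terms of the harmonics $l=-1,0,1,2,3$ of $a(2+)/\sqrt q$ are

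$$-y\bar\xi,\qquad y,\qquad x_1,\qquad rx_1\xi,\qquad x_1\xi^2/2.$$

The harmonics $l=1,2$ of $i\Lambda|a(2+)|^2$ therefore begin with $q\xi$ and $q(r-1)\xi^2$. One more application of (9.3) gives

$$B_2=\sqrt q\,x_1\xi+O(\delta^5),\qquad B_3=q\,x_1\xi^2\Big[\frac{(1-q)^2}2+2qr\Big]+O(\delta^7). \tag{21}$$

Independent oscillators correspond to $r=1$. At a frequency where the film is impedance matched ($r=0$), and with $q=1$, *radiation reaction cancels the leading order of the second echo, while the primary echo remains.*

### 4.2. The role of negative refraction

The permittivity of the film in the limit considered is $\varepsilon=\varepsilon_b+Y(i\omega)/(i\omega)$. In terms of $\varepsilon$ and $\mu$,

$$Z=i\omega\zeta\mu,\qquad S^{-1}=Y_0+i\omega G\varepsilon,\qquad\sigma=-\omega G\operatorname{Im}\varepsilon .$$

The substitution $(\varepsilon,\mu)\to(-\bar\varepsilon,-\bar\mu)$ reverses both real parts and preserves the losses. It conjugates $Z$, $v_{1,2}$, $Y_0$ and $S$, so it leaves $\sigma$, $\alpha_{1,2}$ and $z$ unchanged.

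By (20), *at a given frequency a double-negative film and its double-positive counterpart emit primary echoes of equal intensity, in each direction and for all pulse amplitudes.* For $n=1$ more is true. Then $v_1=v_2=1$ and $Y_0=2$, so no echo depends on the rings at all.

The dependence on carrier frequency thus enters through the absorption, the screening and $\Lambda$. An echo can be stronger in an NRI band, as indicated in², but in the present model the sign of the index is not the cause.

The echo does measure the permeability. By (4.2), the ratio of the reflected to the transmitted spectrum of any echo is $(2+nZ)/(2+Z)$. For $n\ne1$ this determines $\mu(\omega)$ from $n$ and $\zeta$ wherever the echo spectrum is nonzero, without knowledge of $\rho$, $\kappa$ or the pulses.

### 4.3. Limits of the efficiency

Let $\eta_2$ be the energy of the primary two-pulse echo divided by the total incident energy. For a general sequence, let $\eta$ be the same ratio for all radiation emitted after $(K+\frac12)T$. Both count the two directions together and are taken as $T\to\infty$, the second as an upper limit. Put

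$$b=\frac{\max(1,n)}{1+n},\qquad J_*=\max|J_1|=0.5818\ldots$$

*For fixed $n$, $\gamma_0$ and $\kappa_0>0$, the suprema over all films and pulse sequences of Section 2 are*

$$\sup\eta_2=J_*^2\,b\,e^{-\gamma T},\qquad\sup\eta=b\,e^{-\gamma T}. \tag{22}$$

*With $K\ge1$ weak pulses followed by one strong pulse, the supremum for a single echo is already at least $(1-1/K)^2\,b\,e^{-\gamma T}$.*

**Upper bounds.** For $\operatorname{Re}Z\ge0$ we have $|2+nZ|\le\max(1,n)|2+Z|$. Hence $\alpha_1\le\max(n,1/n)\,\alpha_2$, and (18) gives

$$\alpha_1\le b(\alpha_1+\alpha_2)\le b(1-|r|^2). \tag{23}$$

For $n=1$ this contains the familiar 50% absorption limit of an electric sheet. Since $\max|J_2|=0.486\ldots<J_*$, equations (18), (20) and (23) give $\eta_2\le qbJ_*^2$.

For a general sequence, the Cauchy–Schwarz inequality gives, wherever $\sigma>0$,

$$\sigma|rB_k+x_k|^2\le\sigma|B_k|^2+\frac{\sigma|x_k|^2}{1-|r|^2}\le\sigma|B_k|^2+b|\hat u_k|^2 .$$

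So just before $\tau=K+1$ the stored energy is at most $qb\sum_k|\hat u_k|^2$. By (18), the echo at $K+1$ carries no more than the drop of $U$ at that step. By (19) with $N=K+1$, the later radiation carries no more than what remains. Hence $\eta\le qb$.

**Choice of the film.** Take $\rho>0$ in the interior of $I$, with $\varepsilon_b(\omega_2^2-\omega_1^2)<1$. Then

$$\operatorname{Re}\varepsilon(\omega_1)>0,\qquad\operatorname{Re}\varepsilon(\omega_2)\le\varepsilon_b-\frac1{\omega_2^2-\omega_1^2}<0,$$

so $\operatorname{Re}\varepsilon(\omega_*)=0$ at some interior point $\omega_*$. Take identical rings with $\beta>0$, and let $\gamma_m\to0$.

- For $n\ge1$ choose $\omega_m=\omega_*$. At $\omega_*$ we then have $Z\to\infty$, $v_1\to2n/(1+n)$ and $v_2\to2/(1+n)$.
- For $n<1$ choose $\omega_m^2=(1-\beta)\omega_*^2$. Then $Z\to0$ and $v_{1,2}\to1$.

In both cases $Y_0$ and $|v_1|^2+n|v_2|^2$ tend to the same positive number $Y_*$, independent of $G$, and $|v_1|^2\to bY_*$. Choose $G$ so that $\sigma(\omega_*)=Y_*$. Then $S\to1/(2Y_*)$, $\alpha_1\to b$ and $\alpha_1+\alpha_2\to1$ at $\omega_*$.

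It is enough to choose the pulses at this one frequency. Indeed, recursion (9) acts on each frequency separately and depends continuously on its data. For a fixed film, take smooth spectra that equal the chosen values on a short interval around $\omega_*$ and fall to zero over much shorter margins. Cutting off their rapidly decreasing tails in time changes the energies arbitrarily little. The limit $T\to\infty$ is taken for each such film and sequence separately.

**Choice of the pulses.** For two pulses let $|\hat u_0/\hat u_1|\to0$ while $z$ stays at the maximum of $J_1$. By (20) the efficiency tends to $q\alpha_1(\alpha_1+\alpha_2)J_*^2$. This proves the first equality in (22).

For $K+1$ pulses choose a large real $x_K=L$, and $x_{K-m}=q^{-m/2}c_m/L$ for $m=1,\dots,K$. The weak pulses evolve linearly up to $O(L^{-3})$, so

$$a(K+)=e^{-iK\theta}\Big(L+\frac1L\sum_{m=1}^Kc_me^{im\theta}\Big)+O(L^{-3}).$$

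Therefore $\Lambda|a(K+)|^2=\Lambda L^2+\varphi(\theta)+O(L^{-2})$, where $\varphi=2\Lambda\operatorname{Re}\sum_mc_me^{im\theta}$. As $L\to\infty$,

$$\frac{|B_{K+1}|}{\sqrt q\,L}\to\Big|\frac1{2\pi}\int_{-\pi}^\pi e^{i(\theta+\varphi(\theta))}d\theta\Big|. \tag{24}$$

Choose the $c_m$ so that $\varphi=2\sum_{m=1}^K(-1)^m\sin(m\theta)/m$. This is the partial Fourier sum of the sawtooth $-\theta$ on $(-\pi,\pi)$. By Parseval's identity, the mean square of $\theta+\varphi$ is $2\sum_{m>K}m^{-2}<2/K$. Since $\cos\psi\ge1-\psi^2/2$, the right side of (24) exceeds $1-1/K$.

The weak pulses carry a vanishing share of the incident energy. The limiting efficiency of the echo at $(K+1)T$ is thus at least $q\alpha_1(\alpha_1+\alpha_2)(1-1/K)^2$. With the films chosen above, and $K\to\infty$, this completes the proof of (22).

For the index ratio $n=1.5$ used in² and negligible damping, the two limits are 20.3% and 60%. For a film between identical media they are 16.9% and 50%.

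## 5. CONCLUSION

The oscillatory echo of a metamaterial film, previously known from simulation, is described by recursion (9). It gives the waveform of every echo with error $O(1/T)$, for any radiative coupling and any fixed nonlinear phase. The primary echo obeys a filtered Bessel law, and its intensity is insensitive to a simultaneous change of sign of $\operatorname{Re}\varepsilon$ and $\operatorname{Re}\mu$. The second echo depends directly on the radiation reaction, which can cancel its leading order.

The primary two-pulse echo returns at most 33.9% of the energy limit $b\,e^{-\gamma T}$. Weak preparatory pulses that write a sawtooth phase into the inhomogeneous line bring a single echo arbitrarily close to that limit.

These results are asymptotic in the delay. The constant in (10) depends on the number of echoes and on the pulse strength, and the regime in which the anharmonicity is strong within one pulse is not covered.
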